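\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\mf}{\mathrm{mf}}
\newcommand{\fillin}{\textsc{Minimum Fill-in}}

\title{Subquadratic kernelization for Minimum Fill-in}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{chordal} if it has no induced cycle of length at least four. The \fillin{} problem asks whether a given graph can be made chordal by adding at most $k$ edges. It was one of the first edge modification problems shown to have a polynomial kernel, and the best bound on general graphs, $\Oh(k^2)$ vertices, was obtained by Natanzon, Shamir and Sharan in 1998.

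We break the quadratic barrier by giving a deterministic kernel with $\Oh(k^{3/2})$ vertices. The same bound follows for \textsc{Chain Completion}. The proof combines a vertex modulator, a marking procedure that detects edges present in every optimum solution, and an operation that merges two vertices without changing the minimum fill-in.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a completion problem we are given a graph and a budget $k$, and we want to reach a prescribed graph class by adding at most $k$ edges. The classic example is \fillin{}, also called \textsc{Chordal Completion}, where the target is the class of chordal graphs. The added edges correspond to the nonzero entries created by Gaussian elimination on a sparse symmetric matrix~\cite{Rose72}, so the problem has been studied for over fifty years. Yannakakis~\cite{Yannakakis81} proved that it is NP-complete.

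The problem has also been a testing ground for parameterized complexity. It is fixed-parameter tractable, as shown by Kaplan, Shamir and Tarjan~\cite{KST99} and by Cai~\cite{Cai96}. Faster algorithms followed~\cite{BHV11}, and Fomin and Villanger~\cite{FV13} eventually reached the running time $2^{\Oh(\sqrt{k}\log k)}\cdot n^{\Oh(1)}$.

Progress on kernelization stopped much earlier. Kaplan et al.~\cite{KST99} reduced every instance to $\Oh(k^3)$ vertices, and Natanzon, Shamir and Sharan~\cite{NSS00} refined their method to obtain $2k^2+4k$ vertices. Fomin, Philip and Villanger~\cite{FPV15} went below the quadratic bound for sparse inputs, with $\Oh(k)$ vertices on planar graphs and $\Oh(k^{3/2})$ vertices on graphs of bounded degeneracy. Kernels have since been found for many related problems; see the survey~\cite{CDFG23} and, for a recent example, the work on \textsc{Interval Completion}~\cite{SBX26}. To the best of our knowledge, however, it has remained open whether \fillin{} has a subquadratic kernel on general graphs.

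The quadratic bound has a simple source. If $x,a,y$ are consecutive vertices of an induced cycle of length at least four, then every solution adds either $xy$ or an edge incident to $a$. Hence a pair $xy$ with more than $2k$ such vertices $a$ has to be added. Once these pairs are gone, each of the $k$ added edges can still account for $2k$ vertices. The difficulty is to handle many pairs that all stay just below this threshold.

\medskip
\noindent\textbf{Our results.} We show that the quadratic bound can be improved on all graphs.

\begin{theorem}\label{thm:main}
\fillin{} admits a kernel with $\Oh(k^{3/2})$ vertices. More precisely, a deterministic polynomial-time algorithm transforms any instance $(G,k)$ with $k\geq 1$ into an equivalent instance $(G',k')$ with $k'\leq k$ and $|V(G')|\leq 144k^{3/2}+45k$.
\end{theorem}

In \textsc{Chain Completion} we are given a bipartite graph with fixed sides, and we may add at most $k$ edges between the sides in order to make the neighborhoods on one side linearly ordered by inclusion. The bound recorded for this problem in~\cite{CDFG23} is also quadratic, and our proof improves it as well.

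\begin{corollary}\label{cor:chain}
\textsc{Chain Completion} admits a kernel with $\Oh(k^{3/2})$ vertices.
\end{corollary}

Our strategy is the one that Cygan, Pilipczuk, Pilipczuk, van Leeuwen and Wrochna~\cite{CPPLW17} used for \textsc{\{claw,diamond\}-free Edge Deletion}, following the vertex modulator technique of Drange and Pilipczuk~\cite{DP18}. They pack obstacles greedily and obtain a set $X$ of $\Oh(k)$ vertices such that every obstacle has an edge inside $X$. This forces a rigid structure outside $X$. They then mark a bounded part of this structure and show that a solution which reaches an unmarked part can be improved.

We pack the triples $x,a,y$ described above. The resulting modulator $X$ contains the pair $xy$ of every triple whose middle vertex is outside $X$. The rigid structure now concerns \emph{non-neighborhoods}: after a normalization step, the non-neighborhoods of two adjacent vertices outside $X$ are either nested, or disjoint and not joined by any edge. The main step deals with a vertex that has many non-neighbors outside $X$. We mark $\Oh(k^{3/2})$ of them, and use an exchange argument on subtree representations to extract from the others an edge that lies in every optimum solution. When this is no longer possible, all vertices have few non-neighbors outside $X$, but the graph may still be large. We finish by showing that adjacent vertices whose non-neighborhoods are far apart can be merged, and that $\Oh(k^{3/2})$ vertices remain after merging. In particular, our kernel need not be an induced subgraph of the input.

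Several ingredients have earlier roots. A greedy packing, of induced cycles, is also the first step of~\cite{KST99,NSS00}, and the triples $x,a,y$ come from there. The separators we work with go back to Lekkerkerker and Boland~\cite{LB62}, and are central to the triangulation algorithm of Berry et al.~\cite{BBHSV06}. Conditions under which a separator can safely be turned into a clique were given by Bodlaender and Koster~\cite{BK06} for treewidth, and by Bodlaender, Heggernes and Villanger~\cite{BHV11} for fill-in when the separator misses a single edge. Our exchange argument completes many separators at once, and each of them may miss many edges. We have not seen this argument or the merging operation elsewhere.

\section{Preliminaries}\label{sec:prelims}

\paragraph*{Graphs}
All graphs are finite, simple and undirected. We write $N_G(v)$ and $N_G[v]$ for the open and closed neighborhood of a vertex. For a vertex set $Z$, the set $N_G(Z)$ consists of the vertices outside $Z$ that have a neighbor in $Z$, and $N_G[Z]=N_G(Z)\cup Z$. The subscript is omitted when the graph is $G$. A \emph{non-edge} is a pair of distinct non-adjacent vertices, and the \emph{non-neighborhood} of $v$ is $V(G)\setminus N[v]$. A vertex set is \emph{connected} if it induces a connected graph. Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them. They are \emph{nested} if one contains the other, with equality allowed.

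\paragraph*{Parameterized complexity}
A \emph{kernel} for a parameterized problem is a polynomial-time algorithm that maps each instance to an equivalent instance of the same problem, whose size and parameter are bounded by a function of the original parameter. As is customary for graph problems, we measure a kernel by its number of vertices.

\paragraph*{Chordal graphs and triangulations}
A \emph{hole} is an induced cycle of length at least four. A \emph{triangulation} of $G$ is a chordal graph $H$ with $V(H)=V(G)$ and $E(H)\supseteq E(G)$. The edges in $E(H)\setminus E(G)$ are its \emph{fill edges}. The least possible number of fill edges is denoted by $\mf(G)$, and a triangulation attaining it is \emph{minimum}. Thus $(G,k)$ is a yes-instance of \fillin{} if and only if $\mf(G)\leq k$.

We use the theorem of Gavril~\cite{Gavril74} that a graph $H$ is chordal if and only if there are a tree $T$ and nonempty subtrees $T_v$, for $v\in V(H)$, such that distinct vertices $u,v$ are adjacent exactly when $T_u$ and $T_v$ share a node. The next three facts are standard (see, e.g.,~\cite{LB62,PS97}), and we include their short proofs.

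\begin{lemma}\label{lem:cut}
Let $H$ be a triangulation of $G$, and let $(C,S,D)$ be a partition of $V(G)$, with empty parts allowed, such that $C$ and $D$ are anticomplete in $G$ and $S$ is a clique in $H$. Deleting all edges between $C$ and $D$ from $H$ yields a triangulation of $G$. In particular, if $H$ is minimum, then it has no such edges.
\end{lemma}
\begin{proof}
Only fill edges are deleted. The graphs induced by $C\cup S$ and by $D\cup S$ do not change, so a new hole would have to meet both $C$ and $D$. It would then have two non-consecutive vertices in $S$, but these are adjacent.
\end{proof}

\begin{lemma}\label{lem:components}
Let $H$ be a minimum triangulation of $G$, let $v\in V(G)$, and let $K$ be the vertex set of a component of $G-N_H[v]$. Then $N_H(K)=N_G(K)$, and this set is a clique in $H$.
\end{lemma}
\begin{proof}
We have $N_G(K)\subseteq N_H(v)$. Suppose that two vertices $x,y\in N_G(K)$ are non-adjacent in $H$. Then a shortest $x$--$y$ path in $H[K\cup\{x,y\}]$ forms a hole of $H$ together with $v$, which is impossible. So $N_G(K)$ is a clique in $H$. Now apply Lemma~\ref{lem:cut} with $C=K$ and $S=N_G(K)$.
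\end{proof}

\begin{lemma}\label{lem:insert}
Let $H$ be a chordal graph and let $Z\subseteq V(H)$ be such that $N_H(K)$ is a clique for every component $K$ of $H[Z]$. Then adding to $H$ a new vertex with non-neighborhood $Z$ yields a chordal graph.
\end{lemma}
\begin{proof}
Consider a hole through the new vertex, and let $x,y$ be the neighbors of this vertex on the hole. All remaining vertices of the hole lie in one component $K$ of $H[Z]$. Hence $x,y\in N_H(K)$, so $x$ and $y$ are adjacent, a contradiction.
\end{proof}

\paragraph*{Expansions}
We also need the following form of the Expansion Lemma; see Thomass\'e~\cite{Thomasse10}.

\begin{lemma}\label{lem:expansion}
Let $q\geq 1$ be an integer and let $U$ be a finite set. Suppose that each $u\in U$ is assigned a finite set $\Pi(u)$, and let $p=|\bigcup_{u\in U}\Pi(u)|$. In time polynomial in $q$ and the input size, one can find a set $U'\subseteq U$ with $|U\setminus U'|\leq qp$, together with pairwise disjoint $q$-element sets
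\[
U_e\subseteq\{u\in U' : e\in \Pi(u)\},\qquad\text{one for each } e\in\bigcup_{u\in U'}\Pi(u).
\]
\end{lemma}
\begin{proof}
Start with $U'=U$. Suppose that some $E\subseteq\bigcup_{u\in U'}\Pi(u)$ intersects $\Pi(u)$ for fewer than $q|E|$ elements $u\in U'$. Discard these elements from $U'$, and repeat. The members of $E$ leave the union for good, so at most $qp$ elements are discarded in total. When the process stops, Hall's theorem applied to $q$ copies of every $e$ provides the sets $U_e$. A maximum matching computation finds either these sets or a violating set $E$.
\end{proof}

\section{Kernel}\label{sec:kernel}

This section contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:chain}. For a vertex $a$ of a graph $G$, define
\[
C_a=V(G)\setminus N[a],\qquad S_a=N(C_a),\qquad D_a=V(G)\setminus N[C_a].
\]
These three sets partition $V(G)$. We have $a\in D_a$ and $S_a\cup D_a=N[a]$, and the sets $C_a$ and $D_a$ are anticomplete. Note also that $C_a\subseteq C_b$ implies $D_b\subseteq D_a$. Let $M(a)$ be the set of non-edges of $G$ with both endpoints in $S_a$.

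We begin with the operation used both at the start and at the end of the algorithm. Call two vertices $a_1,a_2$ \emph{compatible} if they are adjacent and the sets $C_{a_1},C_{a_2}$ are anticomplete. To \emph{merge} them is to replace them with one new vertex whose non-neighborhood is $C_{a_1}\cup C_{a_2}$.

\begin{lemma}\label{lem:merge}
If $G'$ is obtained from $G$ by merging two compatible vertices, then $\mf(G')=\mf(G)$.
\end{lemma}
\begin{proof}
Let $a_1,a_2$ be merged into $a$, and write $C_i=C_{a_i}$. Since $a_1$ and $a_2$ are adjacent, neither belongs to $C_1\cup C_2$.

Let $H$ be a minimum triangulation of $G$, and let $Z_i\subseteq C_i$ be the non-neighborhood of $a_i$ in $H$. By Lemma~\ref{lem:components}, each component $K$ of $G[Z_i]$ satisfies $N_H(K)=N_G(K)$, and this set is a clique in $H$. As $C_1$ and $C_2$ are anticomplete in $G$, these sets $K$, for $i=1,2$, are exactly the components of $H[Z_1\cup Z_2]$. By Lemma~\ref{lem:insert}, adding $a$ to $H-\{a_1,a_2\}$ with non-neighborhood $Z_1\cup Z_2$ gives a triangulation of $G'$. The number of fill edges at $a$ is $|C_1\setminus Z_1|+|C_2\setminus Z_2|$, which is the number of fill edges of $H$ at $a_1$ and $a_2$. Hence $\mf(G')\leq\mf(G)$.

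Conversely, let $H'$ be a minimum triangulation of $G'$. Let $Z\subseteq C_1\cup C_2$ be the non-neighborhood of $a$ in $H'$, and put $Z_i=Z\cap C_i$. By Lemma~\ref{lem:components}, the graphs $H'[Z]$ and $G'[Z]$ have the same components, and the neighborhood of each component in $H'$ is a clique. Each component lies within $Z_1$ or within $Z_2$. Starting from $H'-a$, add $a_1$ with non-neighborhood $Z_1$, and then add $a_2$ with non-neighborhood $Z_2$. Lemma~\ref{lem:insert} applies to the first step directly. It also applies to the second: the neighborhood of a component within $Z_2$ gains only the vertex $a_1$, which is adjacent to every vertex outside $Z$. We obtain a triangulation of $G$ with $\mf(G')$ fill edges.
\end{proof}

Call a graph \emph{normal} if, for every vertex $a$, the set $C_a$ is connected and $M(a)\neq\emptyset$. In particular, every $C_a$ is then nonempty. Reversing the merging operation lets us assume that the input is normal.

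\begin{lemma}\label{lem:normal}
Given a graph $G$, one can in polynomial time compute a normal, possibly empty, graph $G'$ such that $\mf(G')=\mf(G)$ and $G'$ has no more non-edges than $G$.
\end{lemma}
\begin{proof}
Apply the following two operations for as long as possible.
\begin{itemize}
\item If $C_a$ is the union of two nonempty anticomplete sets $C_1,C_2$, then \emph{split} $a$: replace it with two adjacent vertices whose non-neighborhoods are $C_1$ and $C_2$.
\item If $C_a$ is empty or connected, and $M(a)=\emptyset$, then delete $a$.
\end{itemize}
Splitting preserves $\mf$ by Lemma~\ref{lem:merge}. For a deletion, $\mf(G-a)\leq\mf(G)$ is clear. For the other inequality, take a minimum triangulation $H$ of $G-a$. Since $S_a$ is a clique, Lemma~\ref{lem:cut} gives $N_H(C_a)=S_a$. By Lemma~\ref{lem:insert}, we can put $a$ back without adding any fill edge.

Let $\nu$ be the current number of non-edges; neither operation increases it. The number of vertices incident to a non-edge is at most $2\nu$. It grows with every split, and it drops only in a deletion that decreases $\nu$. Hence the number of splits is polynomial, and so is the number of deletions.
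\end{proof}

From now on, let $G$ be normal and let $k\geq 1$. Given a minimum triangulation $H$ of $G$, we call a vertex $a$ \emph{open} if $S_a$ is not a clique in $H$. Equivalently, some pair of $M(a)$ is not an edge of $H$.

\begin{lemma}\label{lem:open}
Let $H$ be a minimum triangulation of $G$ and let $a\in V(G)$.
\begin{enumerate}[label=(\alph*)]
\item\label{o:touch} If $a$ is open, then $a$ is incident to a fill edge.
\item\label{o:cross} If $H$ has an edge between $C_a$ and $D_a$, then $a$ is open.
\end{enumerate}
\end{lemma}
\begin{proof}
If $a$ is incident to no fill edge, then $C_a$ is a component of $G-N_H[a]$, so $S_a$ is a clique in $H$ by Lemma~\ref{lem:components}. This proves~\ref{o:touch}. Part~\ref{o:cross} follows from Lemma~\ref{lem:cut}.
\end{proof}

We can now construct the modulator. Our obstacles are the pairs $(a,e)$ with $e\in M(a)$.

\begin{lemma}\label{lem:modulator}
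In polynomial time one can either conclude that $\mf(G)>k$, or find a set $X$ of at most $9k$ vertices and a set $M$ of at most $3k$ non-edges, all with both endpoints in $X$, such that $M(a)\subseteq M$ for every $a\notin X$.
\end{lemma}
\begin{proof}
Greedily choose a maximal family of obstacles $(a_1,e_1),\dots,(a_t,e_t)$ in which the vertices $a_i$ are pairwise distinct and the non-edges $e_i$ are pairwise distinct. By Lemma~\ref{lem:open}\ref{o:touch}, for every $i$ a minimum triangulation has a fill edge that equals $e_i$ or is incident to $a_i$. One fill edge can serve at most three indices, so $t>3k$ implies $\mf(G)>k$.

Otherwise, let $M=\{e_1,\dots,e_t\}$, and let $X$ consist of the vertices $a_i$ and the endpoints of the pairs $e_i$. If $a\notin X$ and $e\in M(a)\setminus M$, then $(a,e)$ could be added to the family, contrary to maximality.
\end{proof}

Fix such sets $X$ and $M$, and let $B=V(G)\setminus X$. The next lemma describes the structure that the modulator imposes on $B$.

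\begin{lemma}\label{lem:laminar}
Let $a,b\in B$ be distinct.
\begin{enumerate}[label=(\alph*)]
\item\label{l:non} If $a$ and $b$ are non-adjacent, then $D_b\subseteq C_a$.
\item\label{l:adj} If $a$ and $b$ are adjacent, then $C_a$ and $C_b$ are nested or anticomplete.
\end{enumerate}
\end{lemma}
\begin{proof}
In case~\ref{l:non} we have $a\in C_b$. Thus every vertex of $D_b$ is distinct from $a$ and non-adjacent to it.

For~\ref{l:adj}, suppose that $C_a$ and $C_b$ are neither nested nor anticomplete. Both sets are connected, so their union is connected. Hence some $z\in C_a\setminus C_b$ has a neighbor in $C_b$, that is, $z\in S_b$. Next, take any $z'\in C_b\setminus C_a$. Since $a\notin C_b$, we have $z'\neq a$, so $z'$ is adjacent to $a$ and $a\in S_b$. Therefore $az\in M(b)\subseteq M$. This is impossible, because $a\notin X$.
\end{proof}

We come to the main step. Set
\[
q=\lceil 4\sqrt{k}\,\rceil\qquad\text{and}\qquad \ell=18kq.
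\]

\begin{lemma}\label{lem:forced}
Suppose that some vertex $r$ of $G$ has more than $\ell$ non-neighbors in $B$. Then one can in polynomial time find a non-edge of $G$ with the following property: if $\mf(G)\leq k$, then every minimum triangulation of $G$ contains it.
\end{lemma}
\begin{proof}
Let $R=\{u\in B: r\in C_u\}$, so that $|R|>\ell$. The non-neighborhoods of vertices of $R$ all contain $r$, so no two of them are anticomplete. Lemma~\ref{lem:laminar} therefore gives the following:
\begin{equation}\label{eq:star}
\text{for all } u,u'\in R,\quad\text{the sets $C_u,C_{u'}$ are nested, or } D_{u'}\subseteq C_u.
\end{equation}
For $v\in V(G)$, let $R_v=\{u\in R: v\in D_u\}$. By~\eqref{eq:star}, the sets $C_u$ with $u\in R_v$ are pairwise nested. For $v\in X$, let $d(v)$ be the number of pairs of $M$ that contain $v$.

The algorithm performs two steps.
\begin{itemize}
\item It goes through the vertices $v\in X$ in any order. Among the vertices $u\in R_v$ that are still unmarked, it \emph{marks for $v$} the $q(1+d(v))$ vertices with the largest sets $C_u$, breaking ties arbitrarily. If there are fewer, it marks all of them.
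\item It applies Lemma~\ref{lem:expansion}, with the integer $q$, to the unmarked vertices $u\in R$ and the sets $M(u)$. Let $A$ be the resulting set of vertices, and let $M(A)=\bigcup_{a\in A}M(a)$. For $e\in M(A)$, let $A_e\subseteq A$ be the $q$-element set given by the lemma.
\end{itemize}
At most $q(|X|+2|M|)\leq 15kq$ vertices are marked in the first step, and at most $q|M|\leq 3kq$ are discarded in the second. So $A\neq\emptyset$, and $M(A)\neq\emptyset$ because $G$ is normal. The algorithm outputs any pair of $M(A)$.

Let $H$ be a minimum triangulation of $G$ with at most $k$ fill edges, and suppose that some pair of $M(A)$ is not an edge of $H$. We will construct a triangulation with fewer fill edges. Define the following sets.
\begin{itemize}
\item $I$ consists of the vertices $u\in R$ for which there is $a\in A$, called a \emph{witness} of $u$, such that $C_a\subseteq C_u$ and every $u'\in R$ with $C_a\subseteq C_{u'}\subseteq C_u$ is open.
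\item $W$ consists of the vertices $v\in X$ for which there is $a\in A\cap R_v$ such that every $u'\in R_v$ with $C_a\subseteq C_{u'}$ is open.
\item $P$ consists of the pairs in $\bigcup_{u\in I}M(u)$ that are not edges of $H$. We write $p=|P|$.
\end{itemize}
All vertices of $I$ are open, so $|I|\leq 2k$ by Lemma~\ref{lem:open}\ref{o:touch}. Whether $u$ is open depends only on the set $C_u$. Hence every open vertex of $A$ belongs to $I$ and is its own witness. In particular, $I\neq\emptyset$ and $p\geq 1$.

\begin{claim}\label{cl:exposed}
Let $u\in I$ have a witness $a$, and let $v\in D_a\cap N_H(C_u)$.
\begin{enumerate}[label=(\alph*)]
\item\label{e:X} If $v\in X$, then $v\in W$.
\item\label{e:B} If $v\in R$ and $C_u\subseteq C_v$, then $v\in I$.
\end{enumerate}
\end{claim}
\begin{proof}
We first show that every $u'\in R_v$ with $C_a\subseteq C_{u'}$ is open. Since $v\in D_{u'}\setminus C_u$, the sets $C_u$ and $C_{u'}$ are nested by~\eqref{eq:star}. If $C_{u'}\subseteq C_u$, then $u'$ is open because $a$ is a witness of $u$. If $C_u\subseteq C_{u'}$, then $H$ has an edge between $v\in D_{u'}$ and $C_{u'}$, so $u'$ is open by Lemma~\ref{lem:open}\ref{o:cross}.

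As $a\in R_v$, this proves~\ref{e:X}. For~\ref{e:B}, note that $C_a\subseteq C_v$, and consider any $u'\in R$ with $C_a\subseteq C_{u'}\subseteq C_v$. Then $v\in D_v\subseteq D_{u'}$, so $u'\in R_v$ and $u'$ is open. Thus $a$ is a witness of $v$.
\end{proof}

The marking guarantees that $I$ is much larger than $W$ and $P$.

\begin{claim}\label{cl:count}
We have $q(|W|+p)\leq |I|$.
\end{claim}
\begin{proof}
Let $v\in W$, and let $a\in A\cap R_v$ be as in the definition of $W$. The vertex $a$ was never marked. Hence exactly $q(1+d(v))$ vertices $u$ were marked for $v$, and each of them satisfies $C_a\subseteq C_u$. For such a vertex $u$, every $u'\in R$ with $C_a\subseteq C_{u'}\subseteq C_u$ has $v\in D_u\subseteq D_{u'}$, and is therefore open. So all vertices marked for $v$ belong to $I$.

Let $j=|P\cap M(A)|$. For $e\in P\cap M(A)$, the $q$ vertices of $A_e$ are open, so they belong to $I$ as well. These vertices are unmarked, the sets $A_e$ are pairwise disjoint, and no vertex is marked twice. Consequently,
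\[
|I|\;\geq\; q\Bigl(j+|W|+\sum_{v\in W}d(v)\Bigr).
\]

It remains to show that every $e\in P\setminus M(A)$ has an endpoint in $W$; since $P\subseteq M$, this gives $p\leq j+\sum_{v\in W}d(v)$. Choose $u\in I$ with $e\in M(u)$, and let $a$ be a witness of $u$. Both endpoints of $e$ lie in $S_u$, so they lie outside $C_a\subseteq C_u$. They do not both lie in $S_a$, because $e\notin M(a)$. Hence some endpoint $v$ lies in $D_a$. We have $v\in X$ and $v\in S_u\subseteq N_H(C_u)$, so $v\in W$ by Claim~\ref{cl:exposed}\ref{e:X}.
\end{proof}

We now modify $H$. Apply Lemma~\ref{lem:expansion}, with $1$ in place of $q$, to the vertices $u\in I$ and the sets $M(u)\cap P$. We obtain a set $U\subseteq I$ with $|I\setminus U|\leq p$. Writing $P'=P\cap\bigcup_{u\in U}M(u)$, we also obtain pairwise distinct vertices $u_e\in U$, for $e\in P'$, such that $e\in M(u_e)$.

Represent $H$ by subtrees $T_v$ of a tree $T$. For each $e\in P'$, name its endpoints $z_e$ and $z'_e$. The subtrees $T_{z_e}$ and $T_{z'_e}$ are disjoint. Let $Q_e$ be the shortest path of $T$ that connects them, including both end nodes. Every subtree that meets both $T_{z_e}$ and $T_{z'_e}$ contains $Q_e$. The endpoints of $e$ are adjacent to $u_e$, and they have neighbors in the connected set $C_{u_e}$. Therefore
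\begin{equation}\label{eq:path}
Q_e\subseteq T_{u_e}\qquad\text{and}\qquad Q_e\subseteq\bigcup_{c\in C_{u_e}}T_c .
\end{equation}
For all $e\in P'$ simultaneously, enlarge the subtree of $z_e$ by the path $Q_e$. The intersection graph $H_1$ of the resulting subtrees is chordal, and it contains $H$ and all pairs of $P'$. So $S_u$ is a clique in $H_1$ for every $u\in U$. Let $H_2$ be obtained from $H_1$ by deleting, for every $u\in U$, all edges between $C_u$ and $D_u$.

\begin{claim}\label{cl:chordal}
$H_2$ is a triangulation of $G$, and none of its fill edges is incident to $U$.
\end{claim}
\begin{proof}
For $u,u'\in U$, the set $S_u$ is disjoint from $C_{u'}$ or from $D_{u'}$. Indeed, by~\eqref{eq:star} there are three possibilities. If $C_{u'}\subseteq C_u$, then $S_u$ avoids $C_{u'}$. If $C_u\subseteq C_{u'}$, then $S_u\subseteq N[C_{u'}]$, so $S_u$ avoids $D_{u'}$. If $D_{u'}\subseteq C_u$, then again $S_u$ avoids $D_{u'}$.

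Thus no edge inside any $S_u$ with $u\in U$ is deleted, and Lemma~\ref{lem:cut} can be applied to the vertices of $U$ one after another. This proves the first assertion. The second holds because a fill edge at $u$ would join $u\in D_u$ to $C_u$.
\end{proof}

Call an edge \emph{new} if it belongs to $H_2$ but not to $H$, and \emph{removed} if it belongs to $H$ but not to $H_2$. By Claim~\ref{cl:chordal}, every fill edge of $H$ incident to $U$ is removed, and no new edge is incident to $U$.

At most $\binom{p}{2}$ new edges have the form $z_ez_f$ with $e,f\in P'$. Every other new edge has the form $z_ev$, where $e\in P'$, $v\notin U$, and $T_v$ meets $Q_e$. Fix one such representation for each of these edges, and write $u=u_e$. We distinguish cases according to the position of $v$.

\medskip
\noindent\textbf{Case 1:} $v\in C_u$.\\
By~\eqref{eq:path}, $uv$ is an edge of $H$. It is a fill edge incident to $U$, so it is removed. We \emph{charge} $z_ev$ to $uv$. The edge $uv$ has exactly one endpoint in $U$, and this endpoint determines $e$. Hence no removed edge is charged twice.

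\medskip
\noindent\textbf{Case 2:} $v\in S_u$.\\
Then $z_ev$ is a pair of $M(u)$ that is not an edge of $H$, so it belongs to $P$. There are at most $p$ new edges of this kind.

\medskip
\noindent\textbf{Case 3:} $v\in D_u$.\\
Let $a$ be a witness of $u$. Then $v\in D_u\subseteq D_a$, and $v\in N_H(C_u)$ by~\eqref{eq:path}. If $v\in X$, then $v\in W$ by Claim~\ref{cl:exposed}\ref{e:X}.

Suppose now that $v\in B$. Since $v\in D_u$ and $v\neq u$, the vertices $u$ and $v$ are adjacent in $G$. As $z_ev$ is new, we have $z_e\in C_v$. On the other hand, $z_e\in S_u$, so $z_e$ lies outside $C_u$ and has a neighbor in $C_u$. Hence $C_v\not\subseteq C_u$, and the two sets are not anticomplete. Lemma~\ref{lem:laminar}\ref{l:adj} gives $C_u\subseteq C_v$. In particular $v\in R$, and so $v\in I\setminus U$ by Claim~\ref{cl:exposed}\ref{e:B}.

There are thus at most $p$ choices for $e$ and at most $|W|+p$ choices for $v$. This case accounts for at most $p(|W|+p)$ new edges.

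\medskip
Let $s=|W|+p\geq 1$. The number of new edges not covered by Case~1 is at most
\[
\binom{p}{2}+p+p(|W|+p)\;\leq\;2s^2 .
\]
At least $|I|-2p$ vertices of $U$ are not of the form $u_e$. Each of them is open, so it is incident to a fill edge of $H$. Such an edge is removed. It is not charged, because a charged edge joins some $u_e$ to a vertex outside $U$. Hence at least $(|I|-2p)/2\geq |I|/2-s^2$ removed edges are uncharged.

Finally, Claim~\ref{cl:count} and the bounds $|I|\leq 2k$ and $q^2\geq 16k$ give $s^2\leq |I|^2/q^2\leq |I|/8$. Therefore
\[
|E(H_2)|-|E(H)|\;\leq\;3s^2-\frac{|I|}{2}\;\leq\;-\frac{|I|}{8}\;<\;0 .
\]
This contradicts the choice of $H$ as a minimum triangulation. So $H$ contains every pair of $M(A)$.
\end{proof}

When Lemma~\ref{lem:forced} does not apply, merging shrinks the graph.

\begin{lemma}\label{lem:shrink}
Suppose that every vertex of $G$ has at most $\ell$ non-neighbors in $B$. Then one can in polynomial time compute a graph $G'$ with $\mf(G')=\mf(G)$ and $|V(G')|\leq |X|+2\ell$.
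\end{lemma}
\begin{proof}
Order the vertices $a\in B$ by non-increasing size of $C_a$. Suppose that $b$ precedes $a$ and is not compatible with it. By Lemma~\ref{lem:laminar}\ref{l:adj}, either $b$ is non-adjacent to $a$, or $C_a\subseteq C_b$. There are at most $\ell$ vertices $b$ of the first kind. Those of the second kind, and $a$ itself, are non-neighbors of any fixed vertex of $C_a$, so there are at most $\ell-1$ of them. Hence greedy coloring partitions $B$ into at most $2\ell$ classes of pairwise compatible vertices.

We repeatedly merge two vertices of the same class, and put the new vertex into that class. We claim that each class remains pairwise compatible. Suppose that $a_1,a_2$ are merged into $a$.

If $b$ is a third vertex of their class, then $b$ is adjacent to $a$, and $C_b$ is anticomplete to $C_{a_1}\cup C_{a_2}$. So $b$ is compatible with $a$.

Now let $b_1,b_2$ be any compatible vertices other than $a_1,a_2$. They stay adjacent. If neither $C_{b_1}$ nor $C_{b_2}$ meets $\{a_1,a_2\}$, then these two sets do not change. Otherwise, say that $a_1\in C_{b_1}$. Then $C_{b_2}$ avoids $N[a_1]$, and in particular it avoids $a_1$ and $a_2$. After the merge, $C_{b_2}$ is unchanged, and $C_{b_1}$ gains only the vertex $a$. Every neighbor of $a$ was a neighbor of $a_1$, so $a$ has no neighbor in $C_{b_2}$. Thus $b_1$ and $b_2$ are still compatible, which proves the claim.

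In the end each class is a single vertex. By Lemma~\ref{lem:merge}, the value of $\mf$ has not changed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm works in rounds. If $k=0$, it tests whether $G$ is chordal and outputs a trivial equivalent instance with at most four vertices. Otherwise, it makes $G$ normal using Lemma~\ref{lem:normal}, and then applies Lemma~\ref{lem:modulator}. If this shows that $\mf(G)>k$, it outputs a trivial no-instance.

Suppose that some vertex has more than $\ell$ non-neighbors in $B$. Let $e$ be the non-edge found by Lemma~\ref{lem:forced}. The algorithm starts a new round with the instance $(G+e,k-1)$. This instance is equivalent to $(G,k)$: if $\mf(G)\leq k$, then $\mf(G+e)\leq k-1$ by the choice of $e$, and the converse is immediate.

If there is no such vertex, the algorithm outputs the graph given by Lemma~\ref{lem:shrink}, with the current parameter. The number of its vertices is at most
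\[
9k+2\ell\;=\;9k+36k\lceil 4\sqrt{k}\,\rceil\;\leq\;144k^{3/2}+45k .
\]

There are at most $k+1$ rounds. The number of non-edges never increases, and in a normal graph every vertex is incident to a non-edge. So all intermediate graphs have polynomial size, and the running time is polynomial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chain}]
Given a bipartite graph with sides $V_1,V_2$, turn both sides into cliques and call the result $G$. As observed by Yannakakis~\cite{Yannakakis81}, a set of pairs between $V_1$ and $V_2$ solves the \textsc{Chain Completion} instance if and only if adding it makes $G$ chordal.

Run the above algorithm on $(G,k)$, but omit the final application of Lemma~\ref{lem:shrink}. Every non-neighborhood is contained in one of the two cliques, so no vertex is ever split. The algorithm only deletes vertices and adds edges between the sides. Hence, unless it settles the instance, it ends with a graph that again encodes an instance of \textsc{Chain Completion}.

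In this graph, the vertices of $B\cap V_1$ are pairwise adjacent, and their non-neighborhoods are nonempty subsets of the clique $V_2$. No two such subsets are anticomplete, so they are pairwise nested by Lemma~\ref{lem:laminar}\ref{l:adj}. Thus all vertices of $B\cap V_1$ have a common non-neighbor, and $|B\cap V_1|\leq\ell$. By symmetry $|B\cap V_2|\leq\ell$, and at most $9k+2\ell$ vertices remain.
\end{proof}

\section{Conclusions}\label{sec:conc}

We have shown that \fillin{} and \textsc{Chain Completion} have kernels with $\Oh(k^{3/2})$ vertices. We made no attempt to optimize the constants, and our bound improves on $2k^2+4k$ only once $k$ is in the thousands.

We do not know whether \fillin{} has a kernel with $\Oh(k)$ vertices. The modulator has linear size, and the factor $\sqrt{k}$ enters only through the final count in Lemma~\ref{lem:forced}. There we allow a new edge for essentially every pair formed from the $s$ modulator vertices and missing edges involved in the exchange. The loss is therefore quadratic in $s$, while the gain is only $\Omega(qs)$. A sharper estimate of the cost of this local repair would allow a smaller value of $q$. The repair is itself a fill-in problem, so we expect further progress to be related to the approximability of \fillin{}.

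The merging operation may also be useful on its own. It needs no modulator and does not depend on $k$, so it can be applied as a preprocessing step in any exact algorithm for the problem. It would be interesting to know whether other completion problems admit a similar operation.

\end{document}
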